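\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\lo}{\underline{m}}
\newcommand{\hi}{\overline{m}}
\allowdisplaybreaks

\begin{document}
\title{The Price of Revenue Maximization in the Sharing Economy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sharing platform that maximizes revenue loses welfare in two ways: it prices renters out, and it attracts owners who wait idle. Fang, Huang and Wierman modeled this market and bounded the loss in terms of supply and demand at the revenue and welfare maximizing prices. In this paper we determine the worst-case loss in their model. We replace their bound by one that is attained for every possible value of these data. We then show that the loss is at most $R\ln(n/d)$, where $R$ is the revenue, $n$ the number of owners and $d$ the demand served, and that this is sharp. For a fixed demand curve we identify the worst population of owners. Finally, we compute the price of anarchy for every class of $\rho$-concave demand, every $n$ and every level of usage cost. Without usage costs it equals $5/2-1/n$ for concave demand and $e-1/n$ for log-concave demand. With usage costs it can reach $3n/2$ and $(e-1)n$.
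\end{abstract}

\section{Introduction}

Platforms such as Uber, Didi Chuxing and Airbnb post a price and leave owners to decide how much of their product to offer. Such a platform typically earns a fixed fraction of each payment, so it has reason to maximize the total amount paid. Society cares about something else: whether each product is used by the person who values it most.

Fang, Huang and Wierman \cite{FHW} introduced a model in which the two objectives can be compared. Each owner divides time between personal use and sharing, and demand is spread over owners in proportion to what they share. The main efficiency result of \cite{FHW}, their Theorem~4, bounds the welfare lost at the revenue maximizing price. That bound is additive, and it needs each owner's supply at two different prices. It does not say what fraction of welfare survives. We therefore ask: \emph{exactly how inefficient can a revenue maximizing sharing platform be?}

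\paragraph*{Contributions of this paper}
We make four contributions. Below, $n$ is the number of owners, and $R$, $d$ and $S$ are revenue, demand and supply at the platform's price.

\emph{First}, we find the optimal bound that can be stated with the data used in \cite{FHW} (Theorem~\ref{thm:data}). It is attained for every data set, and it is strictly below the earlier bound whenever there is any loss.

\emph{Second}, we remove the need for a second price (Theorem~\ref{thm:log}). In every market the loss is at most $R\ln(n/d)$. It is also at most $R\ln(S/d)+R/S$, so a platform with many active owners and few idle ones is nearly efficient, whatever the utilities are.

\emph{Third}, we identify the worst owners for a given demand curve. Under an explicit condition, which in a large market fails only if the usage cost almost equals the price, identical owners with linear benefits are worst and the loss has a closed form (Theorem~\ref{thm:uniform}). This is false without the condition. However, five types of owners always suffice (Theorem~\ref{thm:five}).

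\emph{Fourth}, we compute the exact price of anarchy for $\rho$-concave demand (Theorem~\ref{thm:poa}). It equals
\[
1+\frac{K_\rho-1/n}{\max\{1-\gamma,\,1/n\}},
\]
where $\gamma$ is the cost of running all products full time divided by revenue, and $K_\rho$ is an explicit constant with $K_0=e-1$ and $K_1=3/2$.

\paragraph*{Related literature}
Our work draws on two literatures: (i) the efficiency of platforms, and (ii) worst-case bounds for monopolies and contests.

\textbf{Efficiency of platforms.} The closest work is \cite{FHW}, and we know of no later improvement of its bound. Other models admit multiplicative guarantees. Eden, Ma and Parkes \cite{EMP} prove logarithmic bounds for a platform that charges sellers a fee. Liu, Ma and Xiao \cite{LMX} prove a tight ratio of $e-1$, under hazard rate conditions on both sides, for a platform that sets prices and wages separately. That platform matches supply to demand exactly, so nobody is idle. Jalota and Tsao \cite{JT} study a continuum of drivers who split the profit of each route, and obtain a tight price of anarchy of $2$ for driver profit. In our setting the platform's price and the oversupply of finitely many strategic owners must be controlled together.

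\textbf{Monopolies and contests.} Our treatment of renters uses known ideas. Unit-elastic demand is extremal for monopoly distortions \cite{KS,CS}. Tangent bounds for $\rho$-concave demand are due to Anderson and Renault \cite{AR}; see \cite{AS} for related tight ratios, and \cite{KV} for welfare bounds from two observed prices. When supply exceeds demand, the owners play a Tullock contest \cite{Tul}, in which identical linear players dissipate a fraction $1-1/n$ of the prize. Hsieh and Moretti \cite{HM} document this kind of waste under fixed commissions. Replacing utilities by their tangents at equilibrium is a technique of Johari and Tsitsiklis \cite{JoT}. Our main technical step is a sharp bound on the waste of heterogeneous, capacity-constrained owners (Lemma~\ref{lem:owners}), in a form that combines with the renters' loss without slack.

\section{Modeling a sharing platform}

We use the model of \cite{FHW} with weaker hypotheses. Owners' benefits need not be strictly concave, derivatives need not be bounded, and Assumptions 1 and 2 of \cite{FHW} are dropped. There are $n\ge2$ owners, finitely many renters, and a usage cost $c\ge0$.

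\subsection{Modeling renters}

Renter $k$ has a continuous, strictly concave benefit $g_k$ on $[0,1]$ with $g_k(0)=0$. At price $u\ge0$ the renter chooses $y_k$ to maximize $g_k(y_k)-uy_k$. Total demand $D(u)=\sum_ky_k$ is continuous and non-increasing. The renters' total utility and total benefit are
\[
\CS(u)=\int_u^\infty D(v)\,dv,\qquad G(u)=\CS(u)+uD(u).
\]
Conversely, any continuous, non-increasing, integrable $D\ge0$ is the demand of finitely many identical renters, whose marginal benefit is the rescaled inverse of $D$. We call such a function a \emph{demand curve}.

\subsection{Modeling owners}

Owner $i$ has a continuous concave benefit $f_i$ on $[0,1]$ with $f_i(0)=0$. The owner chooses self-usage $x_i\ge0$ and sharing $s_i\ge0$ with $x_i+s_i\le1$. With $S=\sum_js_j$, the utility at price $u$ is
\[
f_i(x_i)+u\min\{D(u)/S,\,1\}\,s_i-cx_i-cs_i ,
\]
where the income term is zero if $s_i=0$. We optimize out $x_i$ by setting
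\[
h_i(z)=\max_{0\le x\le z}\,(f_i(x)-cx),\qquad C_i(s)=h_i(1)-h_i(1-s)+cs .
\]
Up to a constant, utility is then income minus the \emph{opportunity cost} $C_i(s_i)$. The function $C_i$ is continuous and convex, vanishes at $0$, and has slopes at least $c$. Every such function arises, from $f_i(x)=C_i(1)-C_i(1-x)$.

\subsection{Modeling the platform}

A \emph{state} is a price $p$ together with a pure Nash equilibrium $s=(s_i)$ of the owners at that price. Its revenue is $p\min\{D(p),S\}$. A state is \emph{revenue maximizing} if no state has larger revenue. When $S\ge D(p)$, the social welfare, which is the sum of all utilities, equals
\begin{equation}\label{eq:W}
W=G(p)-cS+\sum_ih_i(1-s_i)=G(p)+\sum_i\bigl(h_i(1)-C_i(s_i)\bigr).
\end{equation}
Let $W^*$ be the largest total benefit, net of usage costs, over all allocations with $\sum_ky_k\le\sum_is_i$. We call $W^*-W$ the \emph{loss}.

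A price $p_c$ is \emph{market clearing} if there are $t_i\in\arg\max_{x\in[0,1]}(p_cx-C_i(x))$ with $\sum_it_i=D(p_c)$. We fix any such $p_c$ and $t$, and write $Q=D(p_c)$. We assume $Q>0$, since otherwise sharing has no value. Hence $p_c\ge c$ and $Q\le n$.

For a state with price $p$ we always write
\[
d=D(p),\qquad R=pd .
\]
The state is \emph{served} if $p\ge p_c$, $R>0$ and $S\ge d$. In a served state, $c\le p$ and $d\le Q\le n$.

\section{Platform Pricing}

We first describe the equilibria, and then bound the loss in terms of observable quantities. All proofs are in the appendix.

\subsection{Characterization of equilibria}

The following facts are essentially those of \cite[Theorems 1 and 3]{FHW}, restated so that they hold for every equilibrium.

\begin{theorem}\label{thm:eq}
\begin{enumerate}[(i)]
\item Every price admits an equilibrium. A market clearing price exists, and $t$ is an equilibrium at $p_c$ with welfare $W^*$.
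\item Revenue maximizing states exist. They are exactly the served states whose price maximizes $uD(u)$ over $u\ge p_c$.
\item If the $f_i$ are strictly concave, a served state with $p=p_c$ has no loss.
\end{enumerate}
\end{theorem}

When $S\ge d$ and $R>0$, define
\begin{equation}\label{eq:rates}
\sigma_i=\frac{s_i}{S},\qquad \mu_i=\frac{R(1-\sigma_i)}{S},\qquad
\lo_i=\max\{\mu_i,c\},\qquad
\hi_i=\begin{cases}\mu_i,&S>d,\\ p,&S=d.\end{cases}
\end{equation}
Here $\mu_i$ is owner $i$'s marginal income from sharing more. When all owners share full time it equals
\[
\mu=R(n-1)/n^2 .
\]

\begin{lemma}\label{lem:foc}
Suppose $S\ge d$ and $R>0$. Then $s$ is an equilibrium if and only if, for each $i$, there is an $m_i$ with $\lo_i\le m_i\le\hi_i$ such that $s_i$ maximizes $m_ix-C_i(x)$ over $[0,1]$.
\end{lemma}

When $S=d$ the range for $m_i$ can be a proper interval. For this reason equilibria need not be unique, even for smooth strictly concave $f_i$, contrary to the statement in \cite[Theorem 1]{FHW}. For instance, take $n=2$, $c=0$, $p=d=1$ and $f_i(x)=0.8x-0.05x^2$. Every $s$ with $s_1+s_2=1$ and $s_1,s_2\ge3/11$ is an equilibrium. Our bounds cover all equilibria.

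\subsection{Social welfare and revenue maximization}

In our notation, Theorem 4 of \cite{FHW} states that a revenue maximizing state satisfies
\begin{equation}\label{eq:old}
W^*-W\le p(Q-d)+\frac RS\sum_i(s_i-t_i)_+ .
\end{equation}
Our first result is the optimal version of this inequality.

\begin{theorem}\label{thm:data}
Every revenue maximizing state satisfies
\begin{equation}\label{eq:data}
W^*-W\le R\ln\frac Qd+\sum_i\hi_i\,(s_i-t_i)_+-\sum_i\lo_i\,(t_i-s_i)_+ .
\end{equation}
Moreover, whenever the data $(c,p_c,t,p,d,s)$ arise from a revenue maximizing state, they also arise from one for which \eqref{eq:data} is an equality.
\end{theorem}

We make two remarks. First, \eqref{eq:data} improves \eqref{eq:old} term by term, because $R\ln(Q/d)\le p(Q-d)$, $\hi_i\le R/S$ and $\lo_i\ge0$. The improvement is strict unless $Q=d$ and $s=t$, and its factor is unbounded as $Q/d$ grows.

Second, this does not conflict with Example 1 of \cite{FHW}, which is offered there to show that \eqref{eq:old} is tight. In that example an owner with self-use value $2$ shares full time at a marginal income of about $1$, so the profile is not a Nash equilibrium. Like that example, our equality case uses benefits $f_i$ that are not strictly concave.

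Both \eqref{eq:old} and \eqref{eq:data} refer to the price $p_c$, which the platform may never charge. The next bounds do not.

\begin{theorem}\label{thm:log}
Every revenue maximizing state satisfies
\begin{equation}\label{eq:log}
W^*-W\le R\ln\frac nd
\qquad\text{and}\qquad
W^*-W\le R\ln\frac Sd+\frac{R}{S^2}\sum_is_i(1-s_i).
\end{equation}
For all $n\ge2$, $p>0$, $d\in(0,n]$ and $c\le\mu$, some market attains both bounds.
\end{theorem}

The last term in \eqref{eq:log} is at most $R/S$, the income of one full-time owner. The ratio $d/S$ is the fraction of shared time that is actually rented. Thus a platform with $90\%$ utilization loses at most $0.106R+R/S$. This quantifies the observation in \cite{FHW} that revenue and welfare are aligned in congested markets.

\section{Worst-Case Markets}

We now fix the demand curve, or a class of demand curves, and ask which owners make the loss largest.

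\subsection{The worst owners for a given demand curve}

Fix $D$, $n$, $c$ and a price $p\ge c$ with $R>0$ and $d\le n$. Define
\[
\theta=\max\{c,\mu\},\qquad \pi=\min\{R/n,\,(p-c)d\},\qquad \varepsilon=\tfrac14\,p\min\{1,d\},
\]
\[
\Delta(p)=\int_\theta^p\min\{D(u),n\}\,du-\pi,\qquad
\underline W(p)=\CS(p)+\max\{\pi,\,R-cn\}.
\]
Note that $\underline W(p)>0$. We will use the condition
\begin{equation}\label{eq:star}
c\le\mu\qquad\text{or}\qquad 1-\frac cp\ge\frac1n+\frac1{4\max\{1,d\}} .
\end{equation}

\begin{theorem}\label{thm:uniform}
For all owners and every served state at price $p$, the following hold.
\begin{enumerate}[(i)]
\item $W\ge\underline W(p)$.
\item $W^*-W\le\Delta(p)$ if $S>d$ or if \eqref{eq:star} holds. In all cases $W^*-W\le\Delta(p)+\varepsilon$.
\end{enumerate}
The market in which every owner has $f_i(x)=\theta x$ has a served state at price $p$ with $W=\underline W(p)$ and $W^*-W=\Delta(p)$.
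\end{theorem}

Thus, under \eqref{eq:star}, one market both minimizes welfare and maximizes the loss, and so it also maximizes $W^*/W$. The condition is mild. With $n=1000$ and $d=500$, it holds whenever $c\le0.9985\,p$. For revenue maximization we obtain the following.

\begin{corollary}\label{cor:peak}
Suppose that $p^*$ is the only local maximizer of $uD(u)$ with positive revenue, and consider owners with strictly concave benefits. If $p^*<c$ or $D(p^*)>n$, then revenue maximization causes no loss. Otherwise, if \eqref{eq:star} holds at $p^*$, then
\[
\sup\,(W^*-W)=\Delta(p^*),\qquad \sup\frac{W^*}{W}=1+\frac{\Delta(p^*)}{\underline W(p^*)},
\]
where the suprema are over all such owners and all revenue maximizing states.
\end{corollary}

It is natural to guess that identical owners are always worst. They are not, and the correction $\varepsilon$ can be needed in full.

\begin{example}[Inefficiency without idle time]
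Let $n=2$, $c=1/2$ and $D(u)=\min\{1,(2-u)_+\}$. Then $p=1$ maximizes $uD(u)$, with $\Delta(1)=0$ and $\varepsilon=1/4$. Take $f_1(x)=x/2$ and $f_2(x)=x$. By Lemma~\ref{lem:foc}, $s=(1/2,1/2)$ is an equilibrium. Its opportunity cost is $3/4$, whereas owner 1 alone could serve everybody at cost $1/2$. The loss is $1/4$.
\end{example}

Even so, the worst market is always simple. The next theorem needs no condition on $c$ or on the demand curve.

\begin{theorem}\label{thm:five}
Given any market and served state, there is a market with the same $D$, $n$, $c$ and $p_c$, and a served state at the same price, such that
\begin{enumerate}[(i)]
\item the owners are of at most five types, and owners of one type have the same $f_i$, $s_i$ and $t_i$;
\item each $f_i$ is piecewise linear with at most two pieces;
\item the loss is at least as large as before.
\end{enumerate}
The same holds with $W^*/W$ in place of the loss. If the original state is revenue maximizing, so is the new one.
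\end{theorem}

Together with Lemma~\ref{lem:lin} in the appendix, this expresses the exact worst case for any demand curve as an explicit maximization in a number of variables that does not depend on $n$.

\subsection{The price of anarchy}

Let $\rho>-1$. A demand curve is \emph{$\rho$-concave} if $D^\rho/\rho$ is concave where $D>0$. For $\rho=0$ we require $\ln D$ to be concave instead. Put
\[
E_\rho(z)=(1+\rho z)^{1/\rho},\qquad K_\rho=\int_0^1E_\rho(z)\,dz=\frac{(1+\rho)^{1+1/\rho}-1}{1+\rho},
\]
with $E_0(z)=e^z$ and $K_0=e-1$.

\begin{theorem}\label{thm:poa}
Fix $n\ge2$, $\rho>-1$ and $\gamma\ge0$. Over all markets with $n$ owners and $\rho$-concave demand, and all revenue maximizing states with $cn/R=\gamma$,
\[
\sup\frac{W^*-W}{R}=K_\rho-\frac1n,\qquad
\sup\frac{W^*}{W}=1+\frac{K_\rho-1/n}{\max\{1-\gamma,\,1/n\}} .
\]
\end{theorem}

The table lists the main cases. For comparison, it also gives the worst-case ratio $K_\rho$ of an ordinary monopolist with zero cost.
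\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Demand & Ordinary monopoly & Platform, $c=0$ & Platform, worst $c$\\\hline
Concave & $3/2$ & $5/2-1/n$ & $3n/2$\\
Log-concave & $e-1$ & $e-1/n$ & $(e-1)n$\\
$\rho$-concave & $K_\rho$ & $K_\rho+1-1/n$ & $nK_\rho$\\\hline
\end{tabular}
\end{center}

Three remarks are in order. First, without usage costs, competition among owners adds exactly $1-1/n$ to the monopoly ratio.

Second, with usage costs no constant bound exists, even for concave demand. Owners can spend almost all of the revenue on running empty.

Third, the suprema are approached in markets where $d/n$ is small. For fixed $n$ this means $d\to0$. For any fixed $d$, the bounds are asymptotically tight as $n\to\infty$.

\section{Case Study: Exponential Demand}

The Didi Chuxing data in \cite{FHW} are fitted by a curve $D(u)=\alpha e^{-\beta u}$. Here $p^*=1/\beta$, $d=\alpha/e$ and $\CS(p^*)=R$. Let $\kappa=n/d$ measure the abundance of products. If $\kappa<1$, Corollary~\ref{cor:peak} shows that there is no loss for strictly concave owners.

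Now fix $\kappa>1$ and $\beta c<1$, and let $n\to\infty$. Then \eqref{eq:star} eventually holds, $\pi/R\to0$, and $\beta\theta\to\tau=\max\{\beta c,1/\kappa\}$. Since $e^{1-1/\kappa}\le\kappa$, the cap $n$ in $\Delta(p^*)$ does not bind in the limit. The worst-case ratio therefore tends to
\[
1+\frac{e^{1-\tau}-1}{1+(1-\kappa\beta c)_+}.
\]
This is largest at $\beta c=1/\kappa$, where it equals $e^{1-1/\kappa}$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$\kappa$ & $1.25$ & $2$ & $4$ & $\to\infty$\\\hline
$c=0$ & $1.11$ & $1.32$ & $1.56$ & $1.86$\\
Worst $c$ & $1.22$ & $1.65$ & $2.12$ & $2.72$\\\hline
\end{tabular}
\end{center}
So for this demand curve, revenue maximization is close to efficient when products are scarce. When they are abundant, it can forfeit more than half of the welfare.

\section{Concluding Remarks}

We have determined the worst-case cost of revenue maximization in the model of \cite{FHW} given the market data, given the demand curve, and given only its curvature. For a fixed demand curve, two cases lack a closed form: when \eqref{eq:star} fails, and when $uD(u)$ has several peaks. There we have the upper bounds of Theorem~\ref{thm:uniform} and the exact reduction of Theorem~\ref{thm:five}. We have also left subsidies aside. The price of anarchy of a platform that optimizes its subsidy together with its price remains open.

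\begin{thebibliography}{99}
\bibitem{AR} S.~P. Anderson and R.~Renault. Efficiency and surplus bounds in Cournot competition. \emph{Journal of Economic Theory}, 113, 2003.
\bibitem{AS} E.~Anshelevich and S.~Sekar. Price competition in networked markets: How do monopolies impact social welfare? arXiv:1410.1113, 2014.
\bibitem{CS} D.~Condorelli and B.~Szentes. Surplus bounds in Cournot monopoly and competition. Warwick Economics Research Paper 1292, 2020.
\bibitem{EMP} A.~Eden, G.~Q. Ma, and D.~C. Parkes. Platform equilibrium: Analyzing social welfare in online market places. arXiv:2309.08781, 2023.
\bibitem{FHW} Z.~Fang, L.~Huang, and A.~Wierman. Prices and subsidies in the sharing economy. arXiv:1604.01627, 2016.
\bibitem{Gli} I.~L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the AMS}, 3, 1952.
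\bibitem{HM} C.-T. Hsieh and E.~Moretti. Can free entry be inefficient? Fixed commissions and social waste in the real estate industry. \emph{Journal of Political Economy}, 111, 2003.
\bibitem{JT} D.~Jalota and M.~Tsao. Informal and privatized transit: Incentives, efficiency and coordination. arXiv:2602.10456, 2026.
\bibitem{JoT} R.~Johari and J.~N. Tsitsiklis. Efficiency loss in a network resource allocation game. \emph{Mathematics of Operations Research}, 29, 2004.
\bibitem{KV} Z.~Y. Kang and S.~Vasserman. Robust bounds for welfare analysis. NBER Working Paper 29656, 2022.
\bibitem{KS} M.~Kremer and C.~M. Snyder. Worst-case bounds on R\&D and pricing distortions. NBER Working Paper 25119, 2018.
\bibitem{LMX} Y.~Liu, M.~Ma, and M.~Xiao. Two-sided screening in quality-differentiated markets. arXiv:2611.06097, 2026.
\bibitem{Tul} G.~Tullock. Efficient rent seeking. In \emph{Toward a Theory of the Rent-Seeking Society}. Texas A\&M University Press, 1980.
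\end{thebibliography}

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:eq}}

Fix a price $u$ with $D(u)>0$, and let $S_{-i}$ be the supply of the other owners. Owner $i$'s income from sharing $x$ is
\[
I_i(x)=\frac{uD(u)\,x}{\max\{S_{-i}+x,\,D(u)\}}=\min\Bigl\{ux,\ \frac{uD(u)\,x}{S_{-i}+x}\Bigr\}.
\]
It is jointly continuous, and concave in $x$ with slopes in $[0,u]$. If $D(u)=0$, income is zero.

(i) A game with compact interval strategy sets and continuous payoffs, each concave in the player's own strategy, has a pure equilibrium \cite{Gli}. This gives existence.

The correspondence $T(u)=\sum_i\arg\max_x(ux-C_i(x))$ is non-decreasing, interval valued and has a closed graph. It contains $0$ at $u=0$. For large $u$ it is bounded away from $0$, while $D(u)\to0$. Hence $D(p_c)\in T(p_c)$ for some $p_c$.

At price $p_c$ and profile $t$, we have $I_i(x)\le p_cx$ with equality at $t_i$. So $t$ is an equilibrium. Any allocation with $\sum_ky_k\le\sum_is_i$ has net benefit at most
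\[
\CS(p_c)+\sum_i\bigl(h_i(1)+p_cs_i-C_i(s_i)\bigr).
\]
This is maximized at $s=t$, where it equals the welfare of $t$.

(ii) The slopes of $C_i$ are at most $p_c$ on $[0,t_i]$ and at least $p_c$ on $[t_i,1]$.

If $u<p_c$, an owner with $s_i>t_i$ gains by moving to $t_i$. So $S\le Q$ in every equilibrium, and revenue is below $p_cQ$, the revenue of $t$ at $p_c$.

If $u>p_c$ and $S<D(u)\le Q$, then some $s_i<t_i$. That owner gains by sharing slightly more, which earns $u$ per unit. So every equilibrium at $u>p_c$ has $S\ge D(u)$.

Hence the largest revenue is $\max_{u\ge p_c}uD(u)$. This maximum is positive because $Q>0$ and $D$ is continuous, and it is attained because $uD(u)\to0$. The claim follows.

(iii) If $p_c>c$, strict concavity makes $t_i$ the unique maximizer of $p_cx-C_i(x)$. An owner with $s_i>t_i$ would then gain by moving to $t_i$. So $s\le t$, and $S\ge Q$ forces $s=t$.

If $p_c=c$, note that each owner can secure zero profit by not sharing. Hence $\sum_iC_i(s_i)\le R=cQ\le\sum_iC_i(t_i)$, and \eqref{eq:W} gives $W\ge W^*$. \qed

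\subsection{Proof of Lemma \ref{lem:foc}}

Extend $I_i$ linearly to the left of $0$. Its superdifferential at $s_i$ is $\{\mu_i\}$ if $S>d$, and $[\mu_i,p]$ if $S=d$. By the optimality condition for concave maximization, $s_i$ is a best response if and only if it maximizes $m_ix-C_i(x)$ over $[0,1]$ for some $m_i$ in this set.

It remains to check that $m_i\ge c$ in an equilibrium. If $s_i>0$, this holds because the slopes of $C_i$ are at least $c$. If $s_i=0$, then $m_i=R/S\ge m_j\ge c$ for any $j$ with $s_j>0$. \qed

\subsection{Three lemmas}

Fix a served state and numbers $m_i$ from Lemma~\ref{lem:foc}. Then $C_i(s_i)-C_i(t_i)\le m_i(s_i-t_i)$, so \eqref{eq:W} gives
\begin{equation}\label{eq:split}
W^*-W\le G(p_c)-G(p)+Y,\qquad Y=\sum_im_i(s_i-t_i).
\end{equation}
The first lemma handles the renters and the second handles the owners.

\begin{lemma}\label{lem:renters}
For $0\le a\le p$,
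\[
G(p_c)-G(p)+R-aQ\le\int_a^p\min\{D(u),Q\}\,du,
\]
with equality if $a\le p_c$.
\end{lemma}

\begin{proof}
The left side equals $\int_{p_c}^pD(u)\,du+(p_c-a)Q$. Now use $D\ge Q$ to the left of $p_c$ and $D\le Q$ to the right.
\end{proof}

\begin{lemma}\label{lem:owners}
For each of the following pairs $(a,b)$ we have $Y\le R-b-aQ$, and hence
\begin{equation}\label{eq:master}
W^*-W\le\int_a^p\min\{D(u),Q\}\,du-b .
\end{equation}
\begin{enumerate}[(a)]
\item $a=R/S$ and $b=-RS^{-2}\sum_is_i(1-s_i)$.
\item $a=\mu$ and $b=R/n$.
\item If $S>d$: $a=c$ and $b=R/n$.
\item If $S=d$: $a=c$ and $b=\max\{0,\,(p-c)d-\varepsilon\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $a\le p$, so \eqref{eq:master} follows from \eqref{eq:split} and Lemma~\ref{lem:renters}. We prove the bounds on $Y$, leaving (b) for last.

(a) Since $\mu_i\le m_i\le R/S$, we have
\begin{equation}\label{eq:M}
Y\le\frac RS\,(S-Q+M),\qquad M=\sum_i\sigma_i(t_i-s_i)_+ .
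\end{equation}
Now use $(t_i-s_i)_+\le1-s_i$.

(c) Here $m_i=\mu_i\ge c$. So $Y\le\sum_i\mu_is_i-cQ$, and
\begin{equation}\label{eq:diss}
\sum_i\mu_is_i=R\Bigl(1-\sum_i\sigma_i^2\Bigr)\le R-R/n .
\end{equation}

(d) Since $c\le m_i\le p$, we have $Y\le R-cQ$. For the other bound put $t'=(d/Q)\,t\le t$. Applying the estimate \eqref{eq:M} to $t'$ gives
\[
Y\le p\sum_i\sigma_i(t'_i-s_i)_+-c(Q-d).
\]
We have $\sigma_i(t_i'-s_i)_+\le (t_i')^2/(4d)$ and $\sum_i(t_i')^2\le d\min\{1,d\}$. Hence $Y\le\varepsilon+cd-cQ$, as required.

(b) Since $R-R/n=n\mu$, we must show that $Y\le\mu(n-Q)$. We first prove
\begin{equation}\label{eq:tangent}
\sum_i\mu_i(s_i-t_i)\le\mu(n-Q).
\end{equation}
Let $\ell(\sigma)=\mu+R(1-2/n)(\sigma-1/n)$. This is the tangent to the concave function $R\sigma(1-\sigma)$ at $1/n$. For each $i$,
\[
\mu_i(s_i-t_i)+\mu t_i\le R\sigma_i(1-\sigma_i)+(\mu-\mu_i)_+ .
\]
If $\sigma_i\le1/n$, then $\mu_i\ge\mu$ because $S\le n$, so the right side is at most $\ell(\sigma_i)$. If $\sigma_i>1/n$, we use $\mu_i\ge\mu_is_i=R\sigma_i(1-\sigma_i)$. The right side is then at most $\max\{R\sigma_i(1-\sigma_i),\mu\}\le\ell(\sigma_i)$. Since $\sum_i\ell(\sigma_i)=n\mu$, summing proves \eqref{eq:tangent}.

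This settles (b) when $S>d$. It also settles the case $t\ge s$, because $m_i\ge\mu_i$. So assume that $S=d$ and that some $t_j<s_j$. Since $Q\ge d$, some other owner has $t_i>s_i$. There are three cases.

\emph{Case 1: $n=2$.} Say $\delta=s_2-t_2>0$. Then $t_1-s_1\ge\delta$, so $Y\le p\delta-\mu_1\delta=p\sigma_1\delta$. Also $2-Q\ge1-s_2+\delta\ge\delta/s_2$, because $(1-s_2)(s_2-\delta)\ge0$. Finally, $\mu=pd/4\ge ps_1s_2/d=p\sigma_1s_2$. Multiplying gives $\mu(2-Q)\ge p\sigma_1\delta\ge Y$.

\emph{Case 2: $n\ge3$ and $d\ge n/(n-1)$.} Here $p/n\le\mu\le p$, and
\[
M\le\sum_i\sigma_i(1-s_i)=1-d\sum_i\sigma_i^2\le(n-d)/n .
\]
By \eqref{eq:M}, $Y\le p(d-Q)+\mu(n-d)\le\mu(n-Q)$.

\emph{Case 3: $n\ge3$ and $d<n/(n-1)$.} Let $z=Q/d\ge1$, and let $\sigma$ be the largest $\sigma_i$ among owners with $t_i>s_i$. Then $M\le\sigma(Q-\sigma d)$, so \eqref{eq:M} gives
\[
Y\le R(1-\sigma)(1+\sigma-z).
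\]
If $z\ge2$, then $Y\le0$ and we are done. Otherwise $Y\le R(2-z)^2/4\le R(2-z)/4$, whereas
\[
\mu(n-Q)\ge R\,\frac{n-1-z}{n}\ge R\,\frac{2-z}{3}. \qedhere
\]
\end{proof}

The third lemma describes which data can occur. Fix $D$, $n$, $c$ and prices $c\le p_c\le p$ with $R>0$. Call a triple $(s,m,t)$ \emph{consistent} if $s,t\in[0,1]^n$, $S\ge d$, $\sum_it_i=Q$, and for all $i$,
\[
\lo_i\le m_i\le\hi_i,\qquad (m_i-p_c)(s_i-t_i)\ge0 .
\]
For $\lambda\ge1$, define
\[
\psi_i=\lambda(m_i-c)(s_i-t_i)-(\lambda-1)\bigl(\max\{m_i,p_c\}-c\bigr)(1-t_i).
\]

\begin{lemma}\label{lem:lin}
Every served state yields a consistent triple, and
\begin{equation}\label{eq:lin}
W^*-\lambda W\le G(p_c)-cQ-\lambda\bigl(G(p)-cS\bigr)+\sum_i\psi_i .
\end{equation}
Conversely, every consistent triple comes from a served state for which \eqref{eq:lin} is an equality. In that market, $f_i$ is piecewise linear with at most two pieces and depends only on $(m_i,t_i)$.
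\end{lemma}

\begin{proof}
The numbers $m_i$ and $p_c$ are subgradients of $C_i$ at $s_i$ and $t_i$, which gives the sign condition. Put $A=h_i(1-t_i)$ and $B=h_i(1-s_i)$. By \eqref{eq:W}, it suffices to show that $A-\lambda B\le\psi_i$. Comparing $s_i$ with $t_i$ and with $1$ at rate $m_i$, and $t_i$ with $1$ at rate $p_c$, gives
\[
A-B\le(m_i-c)(s_i-t_i),\qquad B\ge(m_i-c)(1-s_i),\qquad A\ge(p_c-c)(1-t_i).
\]
If $m_i\ge p_c$, insert these in $A-\lambda B=(A-B)-(\lambda-1)B$. Otherwise insert them in $A-\lambda B=\lambda(A-B)-(\lambda-1)A$. In both cases the result is $\psi_i$.

For the converse, give $C_i$ slope $\min\{m_i,p_c\}$ on $[0,t_i]$ and slope $\max\{m_i,p_c\}$ on $[t_i,1]$. Then $t_i$ is optimal at rate $p_c$, so $p_c$ clears the market. By the sign condition, $s_i$ is optimal at rate $m_i$, so $s$ is an equilibrium by Lemma~\ref{lem:foc}. Finally, $A-B=(m_i-c)(s_i-t_i)$ and $A=(\max\{m_i,p_c\}-c)(1-t_i)$, which gives equality.
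\end{proof}

\subsection{Proof of Theorem \ref{thm:data}}

By Theorem~\ref{thm:eq}(ii), $uD(u)\le R$ for $u\ge p_c$. For $u\le p_c$ we have $uQ\le p_cQ\le R$. Hence
\begin{equation}\label{eq:hyp}
\min\{D(u),Q\}\le\min\{R/u,\,Q\}\qquad\text{for all }u>0 .
\end{equation}
Lemma~\ref{lem:renters} with $a=0$ now gives $G(p_c)-G(p)\le R\ln(Q/d)$. Together with \eqref{eq:split} and $\lo_i\le m_i\le\hi_i$, this proves \eqref{eq:data}.

For equality, replace the demand on $[0,p]$ by $\min\{R/u,Q\}$. The values $D(p_c)$ and $D(p)$ do not change, and $p$ still maximizes $uD(u)$ over $u\ge p_c$. Now $G(p_c)-G(p)=R\ln(Q/d)$.

Next, raise $m_i$ to $\hi_i$ when $s_i>t_i$, and lower it to $\lo_i$ when $s_i<t_i$. The triple remains consistent. Lemma~\ref{lem:lin} with $\lambda=1$ supplies owners for which \eqref{eq:data} is an equality. The state is revenue maximizing by Theorem~\ref{thm:eq}(ii). \qed

\subsection{Proof of Theorem \ref{thm:log}}

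By \eqref{eq:hyp}, the integrand in \eqref{eq:master} is at most $\min\{R/u,n\}$. Since $\mu\le R/n\le p$, Lemma~\ref{lem:owners}(b) gives
\[
W^*-W\le n\Bigl(\frac Rn-\mu\Bigr)+R\ln\frac{p}{R/n}-\frac Rn=R\ln\frac nd .
\]
Lemma~\ref{lem:owners}(a) gives the second bound, because $\int_{R/S}^p(R/u)\,du=R\ln(S/d)$.

For sharpness, let $D(u)=\min\{R/u,n\}$ for $u\le p$, and $D(u)=d\,(2-u/p)_+$ for $u\ge p$. Then $p$ maximizes $uD(u)$. For $c\le\mu$, the extremal state of Theorem~\ref{thm:uniform}, constructed below, has $s_i=1$ for all $i$. Its loss is $\Delta(p)=R\ln(n/d)$, which equals both bounds. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}

(i) By \eqref{eq:W}, $W\ge\CS(p)+R-cS$, and clearly $R-cS\ge R-cn$. If $S=d$, then $R-cS=(p-c)d\ge\pi$. If $S>d$, then $\mu_i\ge c$ for all $i$, so \eqref{eq:diss} gives $R-cS\ge R/n\ge\pi$.

(ii) We apply \eqref{eq:master} with $Q\le n$. If $c\le\mu$, use Lemma~\ref{lem:owners}(b). If $c>\mu$ and $S>d$, use Lemma~\ref{lem:owners}(c). In both cases $a=\theta$ and $b\ge\pi$.

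If $c>\mu$ and $S=d$, use Lemma~\ref{lem:owners}(d). There $a=\theta$ and $b\ge\pi-\varepsilon$. The second alternative in \eqref{eq:star} says that $(p-c)d-\varepsilon\ge R/n$, and then $b\ge\pi$.

It remains to analyze the market with $f_i(x)=\theta x$, for which $C_i(x)=\theta x$. Put $S=(R-\pi)/\theta$ and $s_i=S/n$.
\begin{itemize}
\item If $c\le\mu$, then $(p-c)d\ge R-n\mu=R/n$. So $\pi=R/n$, $S=n$ and $\mu_i=\theta$. Also $R-cS=R-cn\ge\pi$.
\item If $c>\mu$, then $S=\max\{d,\,n\mu/c\}\le n$. So $\mu_i=n\mu/S\le c$, with equality if $S>d$. Also $R-cS=\pi\ge R-cn$.
\end{itemize}
In both cases $m_i=\theta$ satisfies Lemma~\ref{lem:foc}, so $s$ is an equilibrium. In both cases $h_i(1-s_i)=(\theta-c)(1-s_i)=0$, so $W=\CS(p)+R-cS=\underline W(p)$.

The least $u\ge\theta$ with $D(u)\le n$ is a market clearing price $p_c\le p$. On $[\theta,p]$ we have $\min\{D,Q\}=\min\{D,n\}$. Since costs are linear, \eqref{eq:split} is an equality with $Y=\theta(S-Q)=R-\pi-\theta Q$. The equality case of Lemma~\ref{lem:renters}, with $a=\theta$, gives $W^*-W=\Delta(p)$. \qed

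\subsection{Proof of Corollary \ref{cor:peak}}

By Theorem~\ref{thm:eq}, a revenue maximizing state either has $p=p_c$ and no loss, or has $p>p_c$. In the second case $p$ is a local maximizer of $uD(u)$. So $p=p^*$, which forces $p^*\ge c$ and $D(p^*)\le n$. The upper bounds now follow from Theorem~\ref{thm:uniform}.

For the lower bounds, take the extremal state at $p^*$ and let $\bar x=1-S/n$. Replace $\theta x$ by the strictly concave benefit $\theta x-\eta(x-\bar x)^2+\eta\bar x^2$, where $\eta>0$. The perturbation is maximized at the self-usage level $\bar x$, so the same profile is still an equilibrium. It is revenue maximizing because $p^*$ is the global maximizer of $uD(u)$. Both $W$ and $W^*$ change by at most $n\eta$. Let $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:five}}

Take $\lambda=1$ for the loss, and take $\lambda$ equal to the original value of $W^*/W$ for the ratio. By Lemma~\ref{lem:lin}, it suffices to find a consistent triple with the same $S$, at most five distinct values of $(s_i,m_i,t_i)$, and no smaller $\sum_i\psi_i$. With $S$ fixed, \eqref{eq:rates} defines $\lo$ and $\hi$ as non-increasing functions of $s_i$. The first is convex and the second is affine.

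First fix $s$ and $m$. Then $\sum_i\psi_i$ is affine in $t$. Consistency confines each $t_i$ to one of $[0,s_i]$, $[s_i,1]$ and $[0,1]$, and imposes the single equation $\sum_it_i=Q$. At an optimal vertex of this polytope, all owners but at most one have $t_i\in\{0,s_i,1\}$. The exceptional owner is one type.

Divide the other owners into four groups, and reset $m_i$ as shown. This preserves consistency and does not decrease $\psi_i$.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Group & New $m_i$ & Resulting $\psi_i$\\\hline
$t_i=s_i$ & $\lo(s_i)$ & $-(\lambda-1)(\max\{m_i,p_c\}-c)(1-s_i)$\\
$t_i=1>s_i$ & $\lo(s_i)$ & $-\lambda(m_i-c)(1-s_i)$\\
$t_i=0<s_i$, $\lambda s_i<\lambda-1$ & $\max\{\lo(s_i),p_c\}$ & $-(m_i-c)(\lambda-1-\lambda s_i)$\\
$t_i=0<s_i$, $\lambda s_i\ge\lambda-1$ & $\hi(s_i)$ & $(m_i-c)(\lambda s_i-\lambda+1)$\\\hline
\end{tabular}
\end{center}
In each group, the values of $s_i$ allowed by membership and consistency form an interval, and $\psi_i$ is concave in $s_i$ on that interval. Indeed, in the first three rows $-\psi_i$ is a product of non-negative, non-increasing convex functions. In the last row $\psi_i$ is the product of a non-increasing affine function and an increasing one.

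Replace each $s_i$ by its group average, and update $m_i$ and $t_i$ according to the table. This preserves $S$, $\sum_it_i$ and consistency, and does not decrease $\sum_i\psi_i$. At most five types remain.

The last claim follows from Theorem~\ref{thm:eq}(ii), since $D$, $p_c$ and $p$ have not changed. \qed

\subsection{Proof of Theorem \ref{thm:poa}}

\textbf{Upper bounds.} We first claim that
\begin{equation}\label{eq:env}
\min\{D(u),Q\}\le d\,E_\rho(1-u/p)\qquad\text{for }0\le u\le p .
\end{equation}
If $p=p_c$, this holds because $Q=d$ and $E_\rho\ge1$ on $[0,1]$.

If $p>p_c$, we use the tangent argument of \cite{AR}. Let $\phi(w)=(w^\rho-1)/\rho$, or $\phi(w)=\ln w$ if $\rho=0$. The concave function $\phi(D(u)/d)$ lies below $\phi(p/u)$ just to the left of $p$, and both vanish at $p$. So its left derivative at $p$ is at least $-1/p$. By concavity, $\phi(D(u)/d)\le1-u/p$ for all $u\le p$. This gives \eqref{eq:env}.

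Lemma~\ref{lem:owners}(b) and \eqref{eq:env} now give $W^*-W\le R(K_\rho-1/n)$.

If $c\le p(1-1/n)$, then $\pi=R/n$, so Theorem~\ref{thm:uniform}(i) gives $W\ge R\max\{1-\gamma,1/n\}$. The bound on the ratio follows.

Suppose instead that $c>p(1-1/n)$. Then $\gamma>(n-1)/d\ge1-1/n$, so the claimed ratio is $nK_\rho$. Also $S=d$, because $S>d$ would give $cd<cS\le R(1-1/n)$ by \eqref{eq:diss}. Hence $W\ge(p-c)d$. Since $E_\rho$ is increasing, Lemma~\ref{lem:owners}(d) and \eqref{eq:env} give
\[
W^*-W\le R\int_0^{1-c/p}E_\rho(z)\,dz\le(p-c)\,d\,K_\rho\le K_\rho W .
\]
So $W^*/W\le1+K_\rho\le nK_\rho$.

\medskip\noindent\textbf{Lower bounds.} Let $\nu=1/\max\{1,\rho\}$ and $0<\eta\le\nu$. Define
\[
D(u)=\begin{cases}d\,E_\rho(1-u),&u\le1,\\ d\,\bigl(1-(u-1)/\eta\bigr)_+^{\nu},&u\ge1.\end{cases}
\]
The function $\phi(D/d)$ is concave on each piece, and at $u=1$ its slope drops from $-1$ to $-\nu/\eta$. So $D$ is $\rho$-concave. Differentiating $\ln(uD(u))$ shows that $p=1$ is the unique maximizer of $uD(u)$. Thus $R=d$ and $\CS(1)\le\eta R$.

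Set $c=\gamma d/n$ and take the extremal state of Theorem~\ref{thm:uniform}, which is revenue maximizing. For small $d/n$ we have $D(0)\le n$ and $\pi=R/n$, so
\[
\frac{W^*-W}{R}=\int_0^{1-\theta}E_\rho(z)\,dz-\frac1n,\qquad
\frac WR\le\eta+\max\Bigl\{1-\gamma,\frac1n\Bigr\}.
\]
Since $\theta\le\max\{\gamma,1\}\,d/n$, letting $d/n\to0$ and $\eta\to0$ gives both suprema. The perturbation in the proof of Corollary~\ref{cor:peak} shows that they are the same for strictly concave owners. \qed

\end{document}
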